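\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Well-posedness of a matrix drift-diffusion model]{A short proof of the
well-posedness \\ of a matrix drift-diffusion model \\ for spin transport in
semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of J\"ungel, Negulescu, and Shpartko that the
spinorial matrix drift-diffusion-Poisson system has a unique global bounded weak
solution. The density matrix is written in an eigenbasis of the magnetization. After a
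cut-off, its diagonal entries solve heat equations with a globally Lipschitz continuous
right-hand side, and one contraction argument yields existence and uniqueness.
In a rotating frame, the off-diagonal entry solves a linear equation with real
coefficients. All $L^\infty$ bounds for the densities follow from a single test function,
the part of the solution removed by the cut-off. Neither compactness nor a Moser-type
argument is needed.
\end{abstract}

\maketitle


\section{Introduction}

This note is concerned with the model of Possanner and Negulescu \cite{PoNe11} for
spin-coherent electron transport. The unknowns are the Hermitian density matrix
$N(x,t)\in\C^{2\times2}$ and the electric potential $V(x,t)\in\R$. In a bounded domain
$\Omega\subset\R^3$ and for $t>0$, they solve
\begin{align}
  & \pa_t N - \diver\big(DP^{-1/2}(\na N+N\na V)P^{-1/2}\big)
  + i\gamma[N,\vec m\cdot\vec\sigma]
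  = \frac1\tau\Big(\frac12\tr(N)\sigma_0-N\Big), \label{1.N} \\
  & -\lambda_D^2\Delta V = \tr(N)-C(x), \label{1.V}
\end{align}
together with
\begin{equation}\label{1.bic}
  N=\tfrac12 n_D\sigma_0,\quad V=V_D\quad\mbox{on }\pa\Omega,\ t>0, \qquad
  N(0)=N^0\quad\mbox{in }\Omega.
\end{equation}
Here $\sigma_0$ is the unit matrix, $\vec\sigma=(\sigma_1,\sigma_2,\sigma_3)$ collects
the Pauli matrices, $[A,B]=AB-BA$, and $P=\sigma_0+p\,\vec m\cdot\vec\sigma$. The
diffusivity $D$, the exchange-field strength $\gamma$, the relaxation time $\tau$, and the
Debye length $\lambda_D$ are positive constants. The polarization $p\in[0,1)$ and the
magnetization $\vec m\in\R^3$, $|\vec m|=1$, are constant as well, and $C(x)$ is the doping.

\subsection{State of the art}

The spinless drift-diffusion equations were analyzed by Gajewski and Gr\"oger
\cite{GaGr86}, and a two-dimensional model with spin-up and spin-down densities by Glitzky
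\cite{Gli08}. The global well-posedness of \eqref{1.N}--\eqref{1.bic} is the main theorem
of J\"ungel, Negulescu, and Shpartko \cite{JNS15}. They prove a G\r{a}rding inequality for
the $4\times4$ cross-diffusion system solved by the Pauli coefficients of $N$, and they
construct a solution by means of the Leray--Schauder theorem and the Aubin lemma.
Three further arguments complete their proof: Stampacchia and Gronwall estimates for the
spin-up and spin-down densities, a uniqueness estimate based on the Gagliardo--Nirenberg
inequality, and Moser-type $L^q$ estimates, $q\to\infty$, for the perpendicular spin
density.

Later, Zamponi \cite{Zam14} treated a variable magnetization under velocity saturation,
using a time discretization and again the Leray--Schauder theorem. Chainais-Hillairet,
J\"ungel, and Shpartko \cite{CJS16} analyzed a finite-volume scheme. Holzinger and J\"ungel
\cite{HoJu20} studied the large-time behavior, taking the existence of solutions from
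\cite{JNS15}. Section 3 of the arXiv version of \cite{HoJu20} also proposes a shorter
derivation of the upper bound for the spin-up and spin-down densities. It starts from a
closed equation for $\tr(N)$, which \eqref{1.npm} below provides only for $p=0$, and we do
not use it. We know of no other proof of the theorem of \cite{JNS15}.

\subsection{Two formulations}\label{sec.form}

The theorem is stated in the first of the following sets of variables and proved in the
second.

\medskip\noindent{\em 1.\ Charge and spin densities:}
We write $N=\frac12n_0\sigma_0+\vec n\cdot\vec\sigma$ with $n_0\in\R$ and
$\vec n=(n_1,n_2,n_3)\in\R^3$. As in \cite{JNS15}, the spin-up, spin-down, and
perpendicular densities are
$$
  n_\pm=\tfrac12n_0\pm\vec n\cdot\vec m, \qquad
  \vec n_\perp=\vec n-(\vec n\cdot\vec m)\vec m.
$$
A superscript $0$ marks the corresponding quantities for $N^0$.

\medskip\noindent{\em 2.\ Matrix entries:}
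The Hermitian matrix $\vec m\cdot\vec\sigma$ has trace zero and square $\sigma_0$. Hence
there is a constant unitary matrix $U$ with $U^*(\vec m\cdot\vec\sigma)U=\diag(1,-1)$. Then
$$
  U^*NU=\begin{pmatrix} n_+ & z \\ \bar z & n_-\end{pmatrix}, \qquad |z|=|\vec n_\perp|,
$$
as one sees from $\tr(N)=n_0$, $\tr(N\,\vec m\cdot\vec\sigma)=2\vec n\cdot\vec m$, and
$\tr(N^2)=\frac12n_0^2+2|\vec n|^2$. In this basis, $P$ becomes $\diag(1+p,1-p)$, and the
commutator in \eqref{1.N} has zero diagonal and upper right entry $-2z$. Reading
\eqref{1.N}--\eqref{1.V} entry by entry, we obtain the {\em equivalent} system
\begin{align}
  & \pa_tn_\pm-D_\pm\diver(\na n_\pm+n_\pm\na V)=\frac{n_\mp-n_\pm}{2\tau}, \qquad
  -\lambda_D^2\Delta V=n_++n_--C, \label{1.npm} \\
  & \pa_tz-D_\perp\diver(\na z+z\na V)=\Big(2i\gamma-\frac1\tau\Big)z, \label{1.z}
\end{align}
where $D_\pm=D/(1\pm p)$ and $D_\perp=D/\sqrt{1-p^2}$. The data are $n_\pm=\frac12n_D$,
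$V=V_D$, $z=0$ on $\pa\Omega$ and $n_\pm(0)=n_\pm^0$, $z(0)=z^0$. Observe that $z$ does not
appear in \eqref{1.npm} and that \eqref{1.z} is linear once $V$ is known.

Up to the complex notation, these equations are due to \cite{JNS15}, where they serve for
the $L^\infty$ bounds; their equivalence to the matrix system is pointed out in
\cite{HoJu20}. Our values of $D_\pm$ agree with \cite{HoJu20,Zam14}, while the preprint of
\cite{JNS15} has $D(1\pm p)$. Only the positivity of the three constants matters below.

\subsection{Main result}

We denote by $\|\cdot\|_q$ the $L^q(\Omega)$ norm and by $\sup$ the essential supremum.
The space $H_0^1(\Omega)$ is normed by $\|\na\cdot\|_2$, and
$$
  W(0,T)=L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega)).
$$
We call $(N,V)$ a {\em weak solution} on $(0,T)$ if $n_0-n_D$, $n_1$, $n_2$,
$n_3\in W(0,T)$, $V-V_D\in L^2(0,T;H_0^1(\Omega))$, $N\na V$ is square integrable on
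$\Omega\times(0,T)$, equations \eqref{1.N}--\eqref{1.V} hold in $H^{-1}(\Omega)$ for
a.e.\ $t$, and $N(0)=N^0$.

\begin{theorem}[Existence and uniqueness of bounded weak solutions]\label{thm.ex}
Let $\pa\Omega\in C^{1,1}$ and $3<q_0<\infty$, and assume that
\begin{align*}
  & C\in L^\infty(\Omega), \quad 0\le n_D\in H^1(\Omega)\cap L^\infty(\Omega), \quad
  V_D\in W^{2,q_0}(\Omega), \\
  & 0\le n_\pm^0\in L^\infty(\Omega), \quad \vec n^0\in L^2(\Omega)^3.
\end{align*}
Set $M=\max\{\frac12\|n_D\|_\infty,\|n_+^0\|_\infty,\|n_-^0\|_\infty,\sup_\Omega C\}$ and
$\kappa=D_\perp\lambda_D^{-2}\sup_\Omega C$. Then there is a pair $(N,V)$ which is a weak
solution to \eqref{1.N}--\eqref{1.bic} on every interval $(0,T)$ and satisfies
\begin{equation}\label{1.bounds}
  0\le n_\pm\le M\quad\mbox{in }\Omega\times(0,\infty), \qquad
  V\in L^\infty(0,\infty;W^{2,q_0}(\Omega)).
\end{equation}
On each $(0,T)$, it is the only weak solution for which $n_\pm$ are nonnegative and bounded.
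If moreover $|\vec n^0|\in L^\infty(\Omega)$, then
\begin{equation}\label{1.perp}
  \|\vec n_\perp(t)\|_\infty\le e^{(\kappa-1/\tau)t}\|\vec n^0_\perp\|_\infty
  \quad\mbox{for }t\ge0,
\end{equation}
and consequently $|\vec n|\in L^\infty(0,T;L^\infty(\Omega))$ for all $T>0$.
\end{theorem}

This is the main theorem of \cite{JNS15} (Theorem 1 of the preprint), with explicit bounds.
The condition $\vec n^0\in L^2(\Omega)^3$ is implicit there, as is the subtraction of the
boundary datum from $n_0$. Remark \ref{rem.uni} extends the uniqueness to all weak
solutions. The companion result of \cite{JNS15}, on variable $D$ and $p$ with a prescribed
potential, is not considered here.

The key idea is to cut off each of the densities $n_\pm$ in the drift term {\em and} in the
Poisson equation. Both factors of the product $n_\pm\na V$ are then bounded in
$L^\infty(\Omega)$ and Lipschitz continuous in $L^2(\Omega)$ as functions of the densities.
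Thus the product is globally Lipschitz continuous, and the Picard--Lindel\"of argument gives
existence and uniqueness at once (Lemma \ref{lem.fp}). To remove the cut-off, we test with
the part of the density that was cut off. The drift coefficient is constant on each of the
two regions where this test function is nonzero, and one integration by parts leaves only
terms with a good sign (Lemma \ref{lem.cut}). The same two lemmas handle $z$, after the
substitution $z=e^{(\kappa-1/\tau+2i\gamma)t}y$ has eliminated the precession term, which was
the reason for the Moser-type argument in \cite{JNS15}.

The individual devices are known. Cutting off the drift term goes back at least to
\cite{GaGr86}. The cut-off in the Poisson equation is used in \cite{JNS15}, and so is the
observation that the space charge is nonnegative where $n_\pm>M$. The test function is of
Stampacchia type, the weighted norm in Lemma \ref{lem.fp} is Bielecki's \cite{Bie56}, and the
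rotating frame is standard in magnetic resonance \cite{RRS54}. The contribution of this note
is to combine them so that the cross-diffusion system never has to be estimated.

Section \ref{sec.ex} contains the cut-off inequality and the proof of Theorem \ref{thm.ex}.
The fixed-point lemma is stated and proved in the appendix.


\section{Existence and uniqueness of solutions}\label{sec.ex}

\subsection{Preliminaries}

Besides elementary properties of Sobolev spaces, we use two textbook facts about linear
equations.

\medskip\noindent{\em Heat equation} \cite[Chapter 23]{Zei90}.
For $d>0$, $f\in L^2(0,T;H^{-1}(\Omega))$, and $w^0\in L^2(\Omega)$, the problem
$\pa_tw-d\Delta w=f$, $w(0)=w^0$ has exactly one solution in $W(0,T)$. This space embeds
continuously into $C([0,T];L^2(\Omega))$, it contains $C^1([0,T];H_0^1(\Omega))$ as a dense
subspace, and its elements satisfy $\frac{d}{dt}\|w\|_2^2=2\langle\pa_tw,w\rangle$.

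\medskip\noindent{\em Poisson equation} \cite[Theorem 9.15, Lemma 9.17]{GiTr01}.
For $\rho\in L^2(\Omega)$, let $\Phi(\rho)\in V_D+H_0^1(\Omega)$ solve
$-\lambda_D^2\Delta\Phi(\rho)=\rho-C$. For $3<q\le q_0$, the affine map $\Phi$ is continuous
from $L^q(\Omega)$ to $W^{2,q}(\Omega)\hookrightarrow W^{1,\infty}(\Omega)$. Together with the
Poincar\'e inequality, this gives
\begin{equation}\label{2.ell}
  \|\na\Phi(\rho)\|_\infty+\|\Phi(\rho)\|_{W^{2,q}(\Omega)}\le c(1+\|\rho\|_q), \qquad
  \|\na\Phi(\rho)-\na\Phi(\tilde\rho)\|_2\le c\|\rho-\tilde\rho\|_2.
\end{equation}
Here and below, $c$ denotes constants that do not depend on time.

\begin{lemma}[Cut-off inequality]\label{lem.cut}
Let $d>0$, let $a\le b$ be real numbers, and set $[s]=\max\{a,\min\{s,b\}\}$. Let
$g\in H^1(\Omega)$, $f\in L^2(0,T;L^2(\Omega))$, and $V\in L^2(0,T;H^2(\Omega))$, and suppose
that $u\in g+W(0,T)$ solves
$$
  \pa_tu-d\diver(\na u+[u]\na V)=f.
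$$
If $a\le g\le b$ and $a\le u(0)\le b$, then $r=u-[u]$ satisfies
$$
  \frac12\|r(t)\|_2^2\le\int_0^t\int_\Omega\big(f+d[u]\Delta V\big)r\,dx\,ds
  \quad\mbox{for }0\le t\le T.
$$
\end{lemma}

\begin{proof}
We have
$$
  r=(u-b)^+-(a-u)^+, \qquad [u]r=b(u-b)^+-a(a-u)^+.
$$
Since $u=g$ on $\pa\Omega$, both functions belong to $L^2(0,T;H_0^1(\Omega))$. These formulas
also show that $\na u\cdot\na r=|\na r|^2$ and $[u]\na r=\na([u]r)$. Testing the equation with
$r$ and integrating by parts in the drift term, we find that
$$
  \langle\pa_tu,r\rangle
  =\int_\Omega\big(fr-d|\na r|^2-d\na V\cdot\na([u]r)\big)dx
  \le\int_\Omega\big(f+d[u]\Delta V\big)r\,dx.
$$
As $r(0)=0$, the claim follows from the chain rule
$\int_0^t\langle\pa_tu,r\rangle ds=\frac12\|r(t)\|_2^2-\frac12\|r(0)\|_2^2$. This identity is
clear if $u-g\in C^1([0,T];H_0^1(\Omega))$, and it extends to $u-g\in W(0,T)$ by density.
Indeed, along an approximating sequence, the functions $r$ converge in
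$C([0,T];L^2(\Omega))$ and are bounded, hence weakly convergent, in $L^2(0,T;H_0^1(\Omega))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.ex}}

By Section \ref{sec.form}, it suffices to treat \eqref{1.npm}--\eqref{1.z}. Fix $T>0$.

\medskip
{\em Step 1: Solution of a truncated problem.}
Let $[s]=\max\{0,\min\{s,M\}\}$ and consider, with the data of \eqref{1.npm},
\begin{equation}\label{2.trunc}
  \pa_tn_\pm-D_\pm\diver(\na n_\pm+[n_\pm]\na V)=\frac{n_\mp-n_\pm}{2\tau}, \qquad
  V=\Phi([n_+]+[n_-]).
\end{equation}
For $w_\pm=n_\pm-\frac12n_D$, this reads $\pa_tw_\pm-D_\pm\Delta w_\pm=F_\pm(w_+,w_-)$, where
$$
  F_\pm=D_\pm\diver\Big(\frac12\na n_D+[n_\pm]\na V\Big)+\frac{n_\mp-n_\pm}{2\tau}.
$$
Take two pairs $n=(n_+,n_-)$ and $\tilde n=(\tilde n_+,\tilde n_-)$ in $L^2(\Omega)^2$, with
potentials $V$ and $\tilde V$ as in \eqref{2.trunc}. Since $0\le[n_+]+[n_-]\le2M$, the
estimates \eqref{2.ell} yield
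\begin{equation}\label{2.lip}
  \big\|[n_\pm]\na V-[\tilde n_\pm]\na\tilde V\big\|_2
  \le\|\na V\|_\infty\|n_\pm-\tilde n_\pm\|_2+M\|\na(V-\tilde V)\|_2
  \le c\|n-\tilde n\|_2.
\end{equation}
Thus $F_\pm:L^2(\Omega)^2\to H^{-1}(\Omega)$ is globally Lipschitz continuous, and by Lemma
\ref{lem.fp}, problem \eqref{2.trunc} has exactly one solution with $w_\pm\in W(0,T)$.
The functions $[n_\pm]$ are bounded and lie in $C([0,T];L^2(\Omega))$, hence in
$C([0,T];L^{q_0}(\Omega))$. Therefore $V\in C([0,T];W^{2,q_0}(\Omega))$, and by \eqref{2.ell},
its norm is bounded independently of $T$.

\medskip
{\em Step 2: Removal of the truncation.}
We apply Lemma \ref{lem.cut} with $a=0$, $b=M$, and $g=\frac12n_D$ to both equations in
\eqref{2.trunc} and add the results. With $r_\pm=n_\pm-[n_\pm]$, this gives
\begin{align*}
  \frac12\sum_\pm\|r_\pm(t)\|_2^2
  &\le-\frac1{2\tau}\int_0^t\int_\Omega(n_+-n_-)(r_+-r_-)\,dx\,ds \\
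  &\phantom{xx}{}-\sum_\pm\frac{D_\pm}{\lambda_D^2}\int_0^t\int_\Omega
  \big([n_+]+[n_-]-C\big)[n_\pm]r_\pm\,dx\,ds.
\end{align*}
The first integrand is nonnegative because $s\mapsto s-[s]$ is nondecreasing. The second one is
nonnegative too: the factor $[n_\pm]r_\pm=M(n_\pm-M)^+$ vanishes unless $n_\pm>M$, and in that
case $[n_+]+[n_-]\ge M\ge C$. Hence $r_\pm=0$. This means that $0\le n_\pm\le M$ and that
$(n_+,n_-,V)$ solves \eqref{1.npm}.

\medskip
{\em Step 3: The off-diagonal entry.}
The substitution $z=e^{(\kappa-1/\tau+2i\gamma)t}y$ turns \eqref{1.z} into
\begin{equation}\label{2.y}
  \pa_ty-D_\perp\diver(\na y+y\na V)=-\kappa y, \qquad y(0)=z^0\in L^2(\Omega;\C),
\end{equation}
with $y=0$ on $\pa\Omega$. The coefficients are real, so the real and imaginary parts of $y$
solve this equation separately. Since $\na V\in C([0,T];L^\infty(\Omega))$, Lemma \ref{lem.fp}
applies with $F(t,v)=D_\perp\diver(v\na V(t))-\kappa v$ and determines both parts uniquely in
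$W(0,T)$. We have now constructed a weak solution $(N,V)$ on $(0,T)$.

\medskip
{\em Step 4: Uniqueness and global existence.}
Let $(\tilde N,\tilde V)$ be a weak solution on $(0,T)$ with $0\le\tilde n_\pm\le\tilde M$ for
some $\tilde M\ge M$. Then both $(n_+,n_-)$ and $(\tilde n_+,\tilde n_-)$ solve \eqref{2.trunc}
with the cut-off level $\tilde M$. Step 1 is valid for any level, so $\tilde n_\pm=n_\pm$ and
$\tilde V=V$. Then $\tilde z=z$ by Step 3. In particular, the solutions constructed for
different $T$ extend each other. They define a global solution, which satisfies
\eqref{1.bounds} because the bounds of Steps 1 and 2 do not depend on $T$.

\medskip
{\em Step 5: The bound for $\vec n_\perp$.}
Assume that $R=\|z^0\|_\infty=\|\vec n_\perp^0\|_\infty$ is finite, and let now
$[s]=\max\{-R,\min\{s,R\}\}$. For $\theta\in\R$, Lemma \ref{lem.fp} provides a solution
$u\in W(0,T)$ to
$$
  \pa_tu-D_\perp\diver(\na u+[u]\na V)=-\kappa[u], \qquad u(0)=\re(e^{i\theta}z^0).
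$$
We apply Lemma \ref{lem.cut} with $a=-R$, $b=R$, and $g=0$ to find for $r=u-[u]$ that
$$
  \frac12\|r(t)\|_2^2\le\int_0^t\int_\Omega(D_\perp\Delta V-\kappa)[u]r\,dx\,ds\le0,
$$
since $[u]r=R|r|\ge0$ and $D_\perp\Delta V=D_\perp\lambda_D^{-2}(C-n_0)\le\kappa$. Thus
$|u|\le R$, and $u$ solves the linear equation in \eqref{2.y}. By the uniqueness in Step 3,
$u=\re(e^{i\theta}y)$. Letting $\theta$ run through the rational numbers, we conclude that
$|y|\le R$, which is \eqref{1.perp}. Finally,
$|\vec n|\le\frac12|n_+-n_-|+|\vec n_\perp|\le\frac12M+|\vec n_\perp|$ is bounded on
$\Omega\times(0,T)$. \qed

\begin{remark}[Uniqueness without bounds]\label{rem.uni}
The solution is in fact unique among all weak solutions; compare the uniqueness proof in
\cite{Zam14}. Any weak solution $(\tilde N,\tilde V)$ has
$\tilde n_0\in L^2(0,T;L^6(\Omega))$, so \eqref{2.ell} with $q=\min\{6,q_0\}$ shows that
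$\beta=\|\na\tilde V\|_\infty\in L^2(0,T)$. As in \eqref{2.lip}, the difference
$h=(\tilde n_+-n_+,\tilde n_--n_-)$ satisfies
$$
  \|\tilde n_\pm\na\tilde V-n_\pm\na V\|_2
  \le\beta\|h_\pm\|_2+M\|\na(\tilde V-V)\|_2\le c(1+\beta)\|h\|_2.
$$
The computation \eqref{a.energy} then gives
$\frac{d}{dt}\|h\|_2^2\le c(1+\beta)^2\|h\|_2^2$. By Gronwall's lemma, $h=0$. Hence
$\tilde V=V$, and $\tilde z=z$ by Step 3.
\qed
\end{remark}


\appendix
\section{A fixed-point result}

The following version of the Picard--Lindel\"of theorem is standard. We include its proof.

\begin{lemma}\label{lem.fp}
Let $d_1,\ldots,d_k>0$ and $w^0\in L^2(\Omega)^k$. Let
$F:[0,T]\times L^2(\Omega)^k\to H^{-1}(\Omega)^k$ be continuous, and assume that for some
$L>0$ and all $t$, $v$, $\tilde v$,
$$
  \|F(t,v)-F(t,\tilde v)\|_{H^{-1}(\Omega)}\le L\|v-\tilde v\|_2.
$$
Then there is exactly one $w\in W(0,T)^k$ such that $w(0)=w^0$ and
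$\pa_tw_j-d_j\Delta w_j=F_j(t,w)$ for $j=1,\ldots,k$.
\end{lemma}

\begin{proof}
Set $d=\min_jd_j$ and $K=L^2/(2d)$, and equip $X=C([0,T];L^2(\Omega))^k$ with the complete
norm $\|v\|_X=\max_{0\le t\le T}e^{-Kt}\|v(t)\|_2$. For $v\in X$, let
$Sv\in W(0,T)^k\subset X$ solve the $k$ heat equations with right-hand sides $F_j(t,v(t))$ and
initial datum $w^0$. The solutions in question are exactly the fixed points of $S$. Testing the
equations for $h=Sv-S\tilde v$ with $h$, we obtain
\begin{equation}\label{a.energy}
  \frac{d}{dt}\|h\|_2^2\le-2d\|\na h\|_2^2+2L\|v-\tilde v\|_2\|\na h\|_2
  \le K\|v-\tilde v\|_2^2.
\end{equation}
Since $h(0)=0$, it follows that
$$
  \|h(t)\|_2^2\le K\int_0^te^{2Ks}ds\,\|v-\tilde v\|_X^2
  \le\frac12e^{2Kt}\|v-\tilde v\|_X^2.
$$
Hence $S$ is a contraction on $X$, and Banach's fixed-point theorem finishes the proof.
\end{proof}


\end{document}
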